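\documentclass[10pt]{amsart}

\usepackage{mathrsfs,amssymb,amsmath}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHom}{\mathscr{H}om}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\dd}{{\vee\vee}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\cokernel}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Restriction of tilt-semistable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

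\begin{abstract}
We extend the restriction theorem of Mehta and Ramanathan from slope stability of sheaves to tilt stability of complexes, on any smooth complex projective variety of dimension at least three. In particular, a tilt-stable object on a three-fold restricts to a Bridgeland-stable object on a general surface of large degree. We also show that restriction preserves walls, and that it is fully faithful on bounded families of tilt-stable 2-term complexes of vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine what happens to a tilt-semistable complex when it is restricted to a hypersurface of large degree. Slope stability involves $\ch_0$ and $\ch_1$, and by the theorem of Mehta and Ramanathan it can be tested on curves. Tilt stability also involves $\ch_2$, and on a surface it is Bridgeland stability. The corresponding problem is whether tilt stability can be tested on surfaces.

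We show that it can. The new difficulty is that a subobject of $E|_Y$ in the tilted heart of a hypersurface $Y$ need not be a subsheaf, even when $E$ is a vector bundle. It can have larger rank than $E$, and so it is not visibly related to any sheaf on the ambient variety.

The heart $\Coh^b(X)$ and the tilt slope $\nu_{b,w}$ are recalled in Section \ref{sec-stab}. Restrictions of complexes are always derived. Our result is the following:

\begin{theorem}\label{theorem-main}
Let $X$ be a smooth complex projective variety of dimension $n\geq 3$, and $H$ a very ample divisor. Let $b,w$ be real numbers with $w>b^2/2$, and let $E\in\Coh^b(X)$ have finite tilt slope.
\begin{enumerate}
\item There are integers $m_0,c_0$ and a finite set $\Sigma\subset X$ with the following property. Suppose $m\geq m_0$, and $Y\in|mH|$ is a smooth hypersurface that misses $\Sigma$ and contains no curve of degree at most $c_0$. Then $E|_Y\in\Coh^b(Y)$, and $E$ is $\nu_{b,w}$-semistable (resp.\ stable) if and only if $E|_Y$ is.
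\item The same $m_0,c_0,\Sigma$ can be used for all $w$ in a given compact interval of $(b^2/2,\infty)$. Thus $E$ and $E|_Y$ have the same walls in that interval.
\item If $E$ ranges over a bounded family of $\nu_{b,w}$-stable complexes of vector bundles $[E^{-1}\to E^0]$, then $\Sigma$ can be taken to be empty and $m_0,c_0$ to be independent of $E$, in such a way that $E\mapsto E|_Y$ is fully faithful on the family.
\end{enumerate}
\end{theorem}

A general member of $|mH|$ satisfies the conditions in (1) when $m\gg0$. Indeed, the integral curves of degree at most $c_0$ form a bounded family, and each of them imposes at least $m+1$ conditions on $|mH|$. By applying the theorem $n-2$ times, we obtain

\begin{coro}
Let $S=Y_1\cap\cdots\cap Y_{n-2}$, where each $Y_i$ is a general hypersurface whose degree is sufficiently large in terms of $E$ and $Y_1,\dots,Y_{i-1}$. Then $E$ is $\nu_{b,w}$-semistable (resp.\ stable) if and only if $E|_S$ is Bridgeland-semistable (resp.\ stable) with the same parameters.
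\end{coro}

No inequality for $\ch_3$ is assumed, and there is no condition on the Picard group of $X$ or $Y$. On the other hand, we do not give an explicit value for $m_0$, and we do not know whether the condition on curves in $Y$ can be dropped.

\subsection{Related Work}

The restriction theorem for slope stability is due to Mehta and Ramanathan \cite{MR1,MR2}. Flenner \cite{Fle} made it effective for semistable sheaves, while Bogomolov \cite{Bog} and Langer \cite{Lan} proved versions that apply to every smooth hypersurface of large degree. Our overall plan, which is to lift a destabilising subobject from $Y$ to $X$, is that of Mehta and Ramanathan.

Tilt stability was introduced on surfaces by Bridgeland \cite{Bri} and Arcara--Bertram \cite{AB}, and in higher dimensions by Bayer--Macr\`i--Toda \cite{BMT} (see also \cite{BMS}). Much of the theory of slope stability has been carried over to it, including Bogomolov's inequality \cite{BMT}, boundedness, openness and semistable reduction on three-folds \cite{PT,BLMNPS}, and an extension to singular schemes \cite{LM}. To our knowledge, the restriction theorem has been missing from this list.

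Two other kinds of restriction results are known in this setting. Feyzbakhsh \cite{Fey} and Kopper \cite{Kop} use wall-crossing on $X$ to prove that the restriction of a sheaf is \emph{slope} stable. Li \cite{Li2} and Cheng--Feyzbakhsh \cite{CF} restrict \emph{stability conditions} from projective space to a subvariety, where semistability is tested after pushforward. Theorem \ref{theorem-main} concerns instead the pullback of a complex, for arbitrary $(b,w)$.

As a tool, we need a lifting statement for sheaves, Proposition \ref{pro-lift}, which we prove in full. The extension criteria of Grothendieck \cite{SGA2}, Fujita \cite{Fuj} and Ravindra--Tripathi \cite{RT} assume the vanishing of obstructions over which we have no control. Closer to what we need is the work of Feyzbakhsh and Thomas \cite{FT}, who studied line bundles on surfaces of large degree in a three-fold, assuming the conjectural inequality of \cite{BMT}. Our proof goes through a Clifford-type bound on curves. Bounds of this type were obtained by wall-crossing for curves on particular surfaces by Feyzbakhsh--Li \cite{FL} and Li \cite{Li1}.

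\subsection{Notation}\label{sec-notation}

We work over $\mathbb{C}$. The pair $(X,H)$ is as in Theorem \ref{theorem-main}, $d:=H^n$, and $Y$ is always a smooth member of $|mH|$. For a smooth subvariety $W\subseteq X$ of dimension $e$ and $E\in D^b(W)$, we put
\[
 v_i(E):=\frac{\ch_i(E)\cdot H^{e-i}}{H^e},\qquad v:=(v_0,v_1,v_2),\qquad \mu:=v_1/v_0,
\]
where the intersection numbers are taken on $W$. With this normalisation, $v(E|_Y)=v(E)$ for $E \in D^b(X)$, and $\mu(\OO_W(1))=1$. The \emph{slopes} of a torsion-free sheaf are the values of $\mu$ on its Harder--Narasimhan (HN) factors. For a reflexive sheaf $F$ on $X$, the restriction $F|_Y$ is torsion-free, and we write
\[
 F_Y:=(F|_Y)^\dd .
\]

\begin{definition}
Let $c$ be a positive integer. A torsion-free sheaf $G$ on $W$ is $c$-bounded if $\rank G\leq c$, its slopes lie in $[-c,c]$, and, when $\dim W\geq2$, we have $v_2(G)\geq -c$.
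\end{definition}

We say that a statement holds \emph{for all large $Y$} if there are $m_0,c_0,\Sigma$ such that it holds for every $Y$ as in Theorem \ref{theorem-main}(1). Finitely many such statements can be imposed at once.

We will use the following standard results.
\begin{itemize}
\item[(A)] (Bogomolov; \cite[Theorem 7.3.1]{HL}.) A $\mu$-semistable torsion-free sheaf of rank $r$ on $W$ satisfies $(c_1^2-2r\ch_2)\cdot H^{e-2}\geq0$. By the Hodge index theorem, a torsion-free sheaf whose HN factors have ranks $r_i$ and slopes $\mu_i$ therefore satisfies $v_2\leq\sum r_i\mu_i^2/2$.
\item[(B)] (Grauert--M\"ulich; \cite[Corollary 3.1.6]{HL}.) Restricting a torsion-free sheaf of rank $r$ to a general linear section of positive dimension changes its largest and smallest slopes by at most $(r-1)/2$. In particular, a $c$-bounded sheaf restricts to a $2c$-bounded sheaf.
\item[(C)] (Maruyama \cite{Mar}; \cite[Theorem 4.4]{Lan}.) On the members of a bounded family of smooth three-folds, the reflexive sheaves $F$ with bounded rank and slopes, and with $\chi(F|_S)$ bounded from below for a general hyperplane section $S$, form a bounded family.
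\item[(D)] (\cite[Theorem 5.2]{Lan}.) If $F$ is a $\mu$-stable reflexive sheaf on $X$, then $F|_Y$ is $\mu$-stable for every smooth $Y\in|mH|$, once $m$ exceeds a bound depending only on the rank and discriminant of $F$.
\end{itemize}

\subsection{Stability Conditions}\label{sec-stab}

Suppose $\dim W\geq2$. Let $\TT_b$ consist of the coherent sheaves on $W$ all of whose nonzero torsion-free quotients have $\mu>b$, and let $\FF_b$ consist of the torsion-free sheaves all of whose slopes are at most $b$. Tilting at this torsion pair gives the heart
\[
 \Coh^b(W)=\{E\in D^b(W): H^{-1}(E)\in\FF_b,\ H^0(E)\in\TT_b,\ H^i(E)=0\text{ for }i\neq-1,0\}.
\]
The function $I:=v_1-bv_0$ is nonnegative on $\Coh^b(W)$. For $w>b^2/2$, the tilt slope is
\[
 \nu_{b,w}:=\frac{v_2-wv_0}{I},
\]
and it is $+\infty$ when $I=0$. If $A\in\Coh^b(W)$ has $I(A)=0$, then $H^0(A)$ is supported in codimension at least $2$, and $H^{-1}(A)$ is zero or $\mu$-semistable of slope $b$. By (A), we then have
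\begin{equation}\label{eqn-infinite}
 v_2(A)-wv_0(A)\geq0,\quad\text{with equality only if } v(A)=0.
\end{equation}
The objects of $\Coh^b(W)$ with $v_0=v_1=0$ (resp.\ $v=0$) are the sheaves supported in codimension at least $2$ (resp.\ $3$).

Given $E\in\Coh^b(W)$ with $I(E)>0$, we define the linear function
\[
 D:=v_2-wv_0-\nu_{b,w}(E)\,I .
\]
It depends on $E$ only through $v(E)$, and $D(E)=0$. We say $E$ is \emph{$\nu_{b,w}$-semistable} if $D(A)\leq0$ for all subobjects $A\subseteq E$. It is \emph{$\nu_{b,w}$-stable} if, in addition, $D(A)=0$ only when $v(A)=0$ or $v(E/A)=0$.

On a surface, these are Bridgeland's notions of semistability and stability. In higher dimensions, it is customary to ask also that $E$ has no nonzero subobject with $v=0$. We will see in Lemma \ref{lemma-heart} that this extra condition passes from $E$ to $E|_Y$. So if $E$ satisfies it, Theorem \ref{theorem-main} holds with either convention.

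\section{Lifting Sheaves from a Hypersurface}

In the proof of Mehta and Ramanathan, a destabilising subsheaf on $Y$ is lifted to $X$ by way of its determinant, which is a line bundle. This device is not available for subobjects in $\Coh^b(Y)$, and we will use the following instead.

\begin{pro}\label{pro-lift}
For every $c$, there are integers $m_0,c_0$ and a bounded family $\BB$ of reflexive sheaves on $X$ with the following property. If $m\geq m_0$ and $Y$ contains no curve of degree at most $c_0$, then every $c$-bounded reflexive sheaf on $Y$ is isomorphic to $F_Y$ for some $F\in\BB$.
\end{pro}

What matters for us is that $\BB$ does not depend on $m$. In this section, the constants implied by $O(\cdot)$ depend only on $X,H$ and $c$.

\subsection{Sections of Bundles on Curves}

Let $S\subset X$ be a smooth 2-dimensional linear section, and let $C\subset S$ be a smooth curve in $|mH|$. Fix an integer $\kappa$, independent of $S$, such that $\OO_S(\kappa H-K_S)$ is globally generated. For a vector bundle $G$ of rank $r>0$ on $C$, set
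\[
 q_G(t):=r\bigl(\chi(\OO_S(t))-\chi(\OO_S)\bigr)+rd\mu(G)t .
\]
If $G$ is $c$-bounded, then $q_G(t)=rdt^2/2+O(|t|)$. Since $\deg G=rmd\mu(G)$ and $K_C=K_S(m)|_C$, Riemann--Roch and Serre duality give
\begin{equation}\label{eqn-RRcurve}
 \chi(G(t))=q_G(t)-q_G(t-m),\qquad h^1(G(t))\leq h^0(G^\vee(m-t+\kappa)).
\end{equation}

\begin{lemma}\label{lemma-second}
The second difference $h^0(G(j))-2h^0(G(j-1))+h^0(G(j-2))$ is nonnegative. It is at least $rd$ if both $G(j-d)$ and $G^\vee(m-1-j)$ are generically generated by global sections.
\end{lemma}

\begin{proof}
Write $N_i:=H^0(G(i))$. Take general sections $x_0,x_1$ of $\OO_S(1)$, and let $\Lambda$ be the set of their $d$ common zeros, which is disjoint from $C$. By the base point free pencil trick, the second difference is the dimension of $N_j/(x_0N_{j-1}+x_1N_{j-1})$. This proves the first claim.

Put $s:=m-1-j$ and $V:=H^0(G^\vee(s))$. For $i\leq j$ we have $i+s<m$, and so $H^0(\OO_S(i+s))\cong H^0(\OO_C(i+s))$ by Kodaira vanishing. The pairing of $G$ with $G^\vee$ therefore gives maps
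\[
 \varphi_i:N_i\to V^\ast\otimes H^0(\OO_S(i+s))\qquad(i\leq j),
\]
which commute with multiplication by sections of the $\OO_S(l)$. Regard $\varphi_{j-d}$ as a matrix of sections on $S$. Under our hypothesis, it has rank $r$ at a general point of $C$. Hence it has rank at least $r$ on a dense open subset of $S$, which we may assume contains $\Lambda$.

Now compose $\varphi_j$ with evaluation on $\Lambda$. The composition kills $x_0N_{j-1}+x_1N_{j-1}$. Since $H^0(\OO_S(d))\to H^0(\OO_\Lambda(d))$ is surjective, its image contains the direct sum, over $p\in\Lambda$, of the images of $\varphi_{j-d}(p)$. So it has rank at least $rd$.
\end{proof}

\begin{lemma}\label{lemma-em}
If all slopes of $G$ are at most $c$, then $G$ is a subsheaf of a semistable bundle of the same rank with $\mu=c$.
\end{lemma}

\begin{proof}
After twisting, we may assume $c=0$. If $\deg G=0$, there is nothing to prove. Otherwise, the largest subsheaf $G_0\subset G$ of degree $0$ is a proper subbundle, possibly zero. Choose a vector in a fibre of $G$ that does not lie in $G_0$, and let $G\subset G^+$ be the elementary modification of colength $1$ that allows a simple pole in this direction. Then $G_0$ is still saturated in $G^+$. If $T\subseteq G^+$ had positive degree, then $T\cap G$ would have degree $0$ and lie in $G_0$. This would force $T\subseteq G_0$, which is absurd. So the slopes of $G^+$ are at most $0$, and we can repeat the process until the degree is $0$.
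\end{proof}

\begin{pro}\label{pro-clifford}
If $G$ is a $c$-bounded bundle on $C$, then $h^0(G(t))\leq q_G(t)+O(1)$ for all $t\in\ZZ$.
\end{pro}

\begin{proof}
We use induction on $r=\rank G$. Suppose $G(t)$ is not generically generated. Then its sections lie in a subsheaf of smaller rank. If this subsheaf is nonzero, we apply Lemma \ref{lemma-em} and the induction hypothesis to it. In either case,
\begin{equation}\label{eqn-rough}
 h^0(G(t))\leq(r-1)dt^2/2+O(|t|+1).
\end{equation}
The same reasoning applies to $G^\vee$.

By \eqref{eqn-RRcurve}, the function
\[
 \psi(t):=h^0(G(t))-q_G(t)=h^1(G(t))-q_G(t-m)
\]
tends to $-\infty$ as $|t|\to\infty$. Let $t_0$ be the largest integer at which it attains its maximum. The second differences of $\psi$ are at least $-rd$ by Lemma \ref{lemma-second}, and $\psi(t_0)\geq\psi(t_0\pm1)$. Hence
\[
 \psi(t_0)\leq\psi(t_0+i)+rd(|i|+1)^2\quad\text{for all }i\in\ZZ .
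\]
It is therefore enough to bound $\psi(t)$ for one integer $t=t_0+O(1)$.

We have $\psi(t_0+1)-2\psi(t_0)+\psi(t_0-1)<0$. By Lemma \ref{lemma-second} with $j=t_0+1$, there are two cases.

In the first case, $G(t)$ is not generically generated for $t=t_0+1-d$. Then \eqref{eqn-rough} gives $\psi(t)\leq-dt^2/2+O(|t|+1)\leq O(1)$.

In the second case, $G^\vee(s)$ is not generically generated for $s=m-2-t_0$. Take $t=m-s+\kappa=t_0+2+\kappa$. Then \eqref{eqn-RRcurve} and \eqref{eqn-rough} give
\[
 \psi(t)\leq h^0(G^\vee(s))-q_G(\kappa-s)\leq-ds^2/2+O(|s|+1)\leq O(1).\qedhere
\]
\end{proof}

\begin{coro}\label{coro-clifford}
Let $G$ be $c$-bounded, and let $0\leq\delta\leq m$ be an integer. If $G'\subseteq G$ is a subsheaf such that $G/G'$ has length at least $\delta$ (possibly infinite), then
\[
 h^0(G'(t))\leq q_G(t)-\delta t/m+O(1)\quad\text{for all }t\in\ZZ.
\]
\end{coro}

\begin{proof}
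Enlarge $G'$ so that its colength is exactly $\delta$. Then $G'$ is $(c+1)$-bounded, and $q_{G'}(t)=q_G(t)-\delta t/m$.
\end{proof}

\subsection{Lifting Morphisms and Matrices}

By Kodaira vanishing,
\begin{equation}\label{eqn-kodaira}
 H^0(\OO_X(l))\cong H^0(\OO_Y(l))\quad\text{for }l<m .
\end{equation}
Recall also that a reflexive sheaf on $X$ is locally free outside codimension $3$, hence at all points of codimension at most $1$ in $Y$.

\begin{lemma}\label{lemma-bounded}
Let $\BB$ be a bounded family of reflexive sheaves on $X$. There is an integer $a$ such that, for $m>a$ and $F,F'\in\BB$:
\begin{itemize}
\item[(a)] $\Hom(F,F')\to\Hom(F_Y,F'_Y)$ is an isomorphism;
\item[(b)] $H^1(F_Y(j))=0$ for $j<-a$;
\item[(c)] $F$ and $F_Y$ have the same $v_0$ and $v_1$, and $0\leq v_2(F_Y)-v_2(F)\leq a/m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose presentations $\OO_X(-l')^{N'}\to\OO_X(-l)^N\to F^\vee\to0$, with $l\leq l'$ independent of $F$. Dualising before and after restricting to $Y$, we get exact sequences
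\[
 0\to F\to\OO_X(l)^N\to\OO_X(l')^{N'},\qquad 0\to F_Y\to\OO_Y(l)^N\to\OO_Y(l')^{N'}.
\]
By \eqref{eqn-kodaira}, $H^0(F)\cong H^0(F_Y)$ for $m>l'$. Applying this to the bounded family of reflexive sheaves $\HHom(F,F')$ proves (a). For $j<-l'$, both $H^0(\OO_Y(l'+j))$ and $H^1(\OO_Y(l+j))$ vanish, and this proves (b).

The sheaf $F_Y/(F|_Y)$ is supported in codimension at least $2$ in $Y$. At a point $\xi$ of codimension $2$, its stalk is the local cohomology $H^1_\xi(F|_Y)$. This injects into $H^2_\xi(F)$, which has the same length as $\EExt^1(F,\OO_X)_\xi$ by local duality. Therefore $md(v_2(F_Y)-v_2(F))$ lies between $0$ and the degree of the codimension-$3$ cycle of $\EExt^1(F,\OO_X)$. The latter is bounded on $\BB$, proving (c).
\end{proof}

\begin{lemma}\label{lemma-matrix}
Let $G$ be a reflexive sheaf of rank $r$ on $Y$, and suppose $0\leq 2t(r+1)<m$. Suppose $G(t)$ and $G^\vee(t)$ are globally generated outside codimension $2$. Then there is a morphism
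\[
 \Phi:H^0(G(t))\otimes\OO_X(-t)\to H^0(G^\vee(t))^\ast\otimes\OO_X(t)
\]
such that $F:=(\image\Phi)^\dd$ satisfies $F_Y\cong G$ and $h^0(F(t))\geq h^0(G(t))$.
\end{lemma}

\begin{proof}
On $Y$, consider the composition
\[
 H^0(G(t))\otimes\OO_Y(-t)\to G\to H^0(G^\vee(t))^\ast\otimes\OO_Y(t).
\]
Outside codimension $2$, it has constant rank $r$ and image $G$. By \eqref{eqn-kodaira}, it lifts to a morphism $\Phi$ on $X$. The minors of $\Phi$ of size $r+1$ have degree $2t(r+1)<m$ and vanish on $Y$, so they are zero. On the open set where $\Phi$ has rank $r$, its image is thus a subbundle, whose formation commutes with restriction to $Y$. Hence $F_Y\cong G$. The map $H^0(G(t))\to H^0(F(t))$ is injective, as we see by restricting to $Y$.
\end{proof}

\subsection{The Case of Three-Folds}

\begin{proof}[Proof of Proposition \ref{pro-lift} for $n=3$]
Let $G$ be a $c$-bounded vector bundle of rank $r>0$ on the surface $Y$. Let $S$ be a general hyperplane section of $X$, and $C:=Y\cap S$. By (B), the results above apply to $G|_C$. Put
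\[
 q:=q_{G|_C},\qquad P(t):=\sum_{j=0}^tq(j),\qquad\psi(j):=h^0(G|_C(j))-q(j)\leq O(1).
\]
Note that $q$ and $P$ do not depend on the choice of $S$.

\smallskip
\noindent\textit{Step 1: $\chi(G(m))\geq P(m)-O(m)$.} Riemann--Roch on $Y$ and the definition of $q$ give
\begin{align*}
 \chi(G(m))&=\ch_2(G)-\tfrac12c_1(G)\cdot K_X+\tfrac12rd\mu(G)m^2+r\bigl(\chi(\OO_X(m))-\chi(\OO_X)\bigr),\\
 P(m)&=\tfrac12rd\mu(G)m(m+1)+r\bigl(\chi(\OO_X(m))-\chi(\OO_X)\bigr)-rm\chi(\OO_S).
\end{align*}
As $\ch_2(G)\geq-cmd$, it suffices to show $c_1(G)\cdot K_X=O(m)$. Let $\xi$ and $\eta$ be the components of $c_1(G)$ and $K_X|_Y$ in $H^\perp$, on which the intersection form of $Y$ is negative definite. Then $c_1(G)\cdot K_X=\xi\cdot\eta+O(m)$ and $\eta^2=O(m)$. Applying Bogomolov's inequality to the HN factors of $G$, and then the Cauchy--Schwarz inequality, we get $\ch_2(G)\leq\xi^2/2r+O(m)$. Hence $\xi^2=O(m)$, and so $\xi\cdot\eta=O(m)$.

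\smallskip
\noindent\textit{Step 2: for $0\leq t\leq m$, we have}
\begin{equation}\label{eqn-lower}
 h^0(G(t))\geq P(t)-O(m).
\end{equation}
Define $\varepsilon(j):=h^0(G|_C(j))-h^0(G(j))+h^0(G(j-1))\geq0$. Summing over $j$, and using $h^0(G(j))=\chi(G(j))$ for $j\gg0$, we obtain
\[
 \chi(G(m))=\sum_{j\leq m}h^0(G|_C(j))+\sum_{j>m}h^1(G|_C(j))-\sum_{j\in\ZZ}\varepsilon(j).
\]
The terms $h^0(G|_C(j))$ vanish for $j<-2c$, so those with $j<0$ add up to $O(1)$ by Proposition \ref{pro-clifford}. By \eqref{eqn-RRcurve}, the second sum is $O(1)$ for the same reason. Step 1 now says that
\[
 \sum_{j=0}^m\psi(j)-\sum_{j\in\ZZ}\varepsilon(j)\geq-O(m).
\]
Since $\psi\leq O(1)$, this remains true if the first sum stops at $t$. Then \eqref{eqn-lower} follows from $h^0(G(t))=\sum_{j\leq t}\bigl(h^0(G|_C(j))-\varepsilon(j)\bigr)$.

\smallskip
\noindent\textit{Step 3: construction of $F$.} From now on, $t:=\lfloor m/(2r+3)\rfloor$. Let $G'(t)\subseteq G(t)$ be the subsheaf generated by global sections, and suppose $G/G'$ does not have finite support. Then its support contains a curve, whose degree exceeds $c_0$. For a general $S$, the subsheaf $G'|_C\subseteq G|_C$ thus has colength at least $c_0$. For $m\geq c_0$, Corollary \ref{coro-clifford} gives
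\[
 h^0(G(t))=h^0(G'(t))\leq\sum_{j\leq t}h^0(G'|_C(j))\leq P(t)-\frac{c_0t^2}{2m}+O(m).
\]
The implied constants here and in \eqref{eqn-lower} do not depend on $c_0$. So we get a contradiction if we choose first $c_0$, and then $m_0$, large enough. Hence $G(t)$ is globally generated outside a finite set. So is $G^\vee(t)$, because $G^\vee$ is also $c$-bounded. By Lemma \ref{lemma-matrix}, there is a reflexive sheaf $F$ on $X$ with
\[
 F_Y\cong G,\qquad h^0(F(t))\geq P(t)-O(m).
\]

\smallskip
\noindent\textit{Step 4: boundedness of $F$.} A saturated subsheaf of $F$ (resp.\ $F^\vee$) restricts to a subsheaf of $G$ (resp.\ $G^\vee$) with the same $\mu$. So the slopes of $F$ lie in $[-c,c]$. By (C), it remains to bound $x:=-\chi(F|_S)$ from above for a general $S$, and we may assume $x>0$.

By (B), the restriction of $F|_S$ to a general hyperplane section of $S$ is a $2c$-bounded bundle on a curve of fixed degree and genus. It is therefore $j_1$-regular for some $0 \leq j_1=O(1)$. Moreover, $h^0(F|_S(j))$ is zero for $j<-2c$, and is $O(1)$ for $j\leq j_1$. By Mumford's argument \cite[Lecture 14]{Mum}, for $j\geq j_1$ we have $h^2(F|_S(j))=0$, while $h^1(F|_S(j))$ decreases strictly until it reaches $0$. In this range, Riemann--Roch reads
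\[
 h^0(F|_S(j))-q(j)=h^1(F|_S(j))-x .
\]
The left-hand side is thus $O(1)$ at $j=j_1$, and drops by at least $1$ at each step until it equals $-x$. That is, $h^0(F|_S(j))\leq q(j)-\min(x,j)+O(1)$ for all $j\geq0$. Summing over $j\leq t$, we obtain
\[
 P(t)-O(m)\leq h^0(F(t))\leq P(t)-\sum_{j=0}^t\min(x,j)+O(m).
\]
Hence $\min(x,t/2)=O(1)$, and so $x=O(1)$ once $m_0$ is large enough.
\end{proof}

All the constants in this proof and in Lemma \ref{lemma-bounded} are uniform when $X$ ranges over the smooth 3-dimensional linear sections of a fixed variety. We use this next.

\subsection{The Case of Higher Dimensions}

\begin{proof}[Proof of Proposition \ref{pro-lift} for $n\geq4$]
Let $G\neq0$ be a $c$-bounded reflexive sheaf on $Y$. Take a general flag of linear sections $X_2\subset\cdots\subset X_n=X$, with $\dim X_i=i$. Put $Y_i:=Y\cap X_{i+1}$ and $G_i:=G|_{Y_i}$, so that each $G_i$ is reflexive and $2c$-bounded. Define $P_1:=q_{G_1}$ and $P_i(t):=\sum_{j=0}^tP_{i-1}(j)$. We claim there is a constant $a$ such that, for $m \gg 0$ and $2\leq i\leq n-1$,
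\begin{gather}
 h^1(G_i(j))=O\bigl((|j|+1)^{i-2}\bigr)\text{ for all }j,\qquad h^1(G_i(j))=0\text{ for }j<-a,\label{eqn-h1}\\
 h^0(G_i(j))\geq P_i(j)-O\bigl((j+1)^{i-1}\bigr)\text{ for }0\leq j\leq m/2.\label{eqn-h0}
\end{gather}

By the case of three-folds, $G_2\cong F'_{Y_2}$, where $F'$ is a reflexive sheaf on $X_3$ from a bounded family. The numbers $h^1(F'(j))$ and $h^2(F'(j))$ are bounded independently of $j$. Indeed, they vanish for $j\gg0$, and by Serre duality they equal $0$ and the length of $\EExt^1(F',\OO_{X_3})$, respectively, for $j\ll0$. Since $F'|_{Y_2}\subseteq G_2$ has finite colength,
\[
 h^1(G_2(j))\leq h^1(F'(j))+h^2(F'(j-m))=O(1).
\]
Together with Lemma \ref{lemma-bounded}(b), this gives \eqref{eqn-h1} for $i=2$. For $0\leq j\leq m/2$ we have $H^0(F'(j-m))=0$, and so
\[
 h^0(G_2(j))\geq h^0(F'(j))\geq\chi(F'(j))-O(1)\geq P_2(j)-O(j+1).
\]
This is \eqref{eqn-h0} for $i=2$. For $i\geq3$, the reflexivity of $G_i$ implies $H^1(G_i(j))=0$ for $j\ll0$. The claim then follows by induction, on summing the inequalities
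\begin{align*}
 h^1(G_i(j))-h^1(G_i(j-1))&\leq h^1(G_{i-1}(j)),\\
 h^0(G_i(j))-h^0(G_i(j-1))&\geq h^0(G_{i-1}(j))-h^1(G_i(j-1)).
\end{align*}

Now take $1\leq t\leq m/2$, and let $G'(t)\subseteq G(t)$ be the subsheaf generated by global sections. Suppose the support of $G/G'$ contains a divisor of $Y$. By the Lefschetz theorem for Picard groups, this divisor has degree at least $m$. We apply Corollary \ref{coro-clifford} with $\delta=m$ on a general curve section of $Y$, and sum $n-2$ times, to get
\[
 h^0(G(t))=h^0(G'(t))\leq P_{n-1}(t)-\frac{t^{n-1}}{(n-1)!}+O(t^{n-2}).
\]
This contradicts \eqref{eqn-h0} if we fix $t$ to be a large enough constant, independent of $m$. For this $t$, the sheaf $G(t)$ is therefore globally generated outside codimension $2$. The same summation with $\delta=0$ shows that $h^0(G(t))=O(1)$.

All of this applies to $G^\vee$ too. For $m\gg0$, Lemma \ref{lemma-matrix} gives $G\cong F_Y$ with $F=(\image\Phi)^\dd$, where $\Phi$ is a matrix of bounded size with entries of degree $2t$. Such sheaves $F$ form a bounded family.
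\end{proof}

\section{Subobjects in the Tilted Heart}

\subsection{Subobjects as Factorisations}

Every object of $\Coh^b(W)$ can be written as
\begin{equation}\label{eqn-pres}
 E=[E^{-1}\overset{\partial}{\to}E^0],\quad\text{with $E^0$ locally free and $E^{-1}$ torsion-free.}
\end{equation}
To see this, truncate a locally free resolution in degrees $\leq0$. The resulting $E^{-1}$ is torsion-free because it is an extension of a subsheaf of $E^0$ by $H^{-1}(E)$. Once \eqref{eqn-pres} is fixed, each subobject of $E$ is described by a single torsion-free sheaf with two maps:

\begin{lemma}\label{lemma-factor}
For every exact sequence $0\to A\to E\to Q\to0$ in $\Coh^b(W)$, there is a factorisation
\[
 E^{-1}\overset{\alpha}{\to}G\overset{\beta}{\to}E^0
\]
of $\partial$ through a torsion-free sheaf $G$, such that $A\cong[E^{-1}\to G]$ and $Q\cong[G\to E^0]$. Conversely, any factorisation with $\cokernel\alpha\in\TT_b$ and $\ker\beta\in\FF_b$ gives such an exact sequence.
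\end{lemma}

\begin{proof}
Complete the composition $E^0\to E\to Q$ to an exact triangle $G\to E^0\to Q\to G[1]$. Since $E^0\to H^0(Q)$ is surjective, $G$ is a sheaf. It is an extension of a subsheaf of $E^0$ by $H^{-1}(Q)$, hence torsion-free. The octahedral axiom gives $\alpha$ and an exact triangle $E^{-1}\to G\to A\to E^{-1}[1]$.

Conversely, the octahedral axiom gives an exact triangle formed by the cones of $\alpha,\partial$ and $\beta$. We have $\ker\alpha\subseteq H^{-1}(E)$, and $\cokernel\beta$ is a quotient of $H^0(E)$. So under our hypotheses, all three cones lie in $\Coh^b(W)$.
\end{proof}

\begin{lemma}\label{lemma-sing}
Let $E$ be as in \eqref{eqn-pres}.
\begin{itemize}
\item[(a)] If $I(E)>0$ and $E$ is $\nu_{b,w}$-semistable, then $E^{-1}$ is locally free outside codimension $3$.
\item[(b)] $E$ has a nonzero subobject with $v=0$ if and only if $T:=(E^{-1})^\dd/E^{-1}$ has an associated point of codimension at least $3$.
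\end{itemize}
\end{lemma}

\begin{proof}
The map $\partial$ factors through $(E^{-1})^\dd$. By Lemma \ref{lemma-factor}, this makes $T$ a subobject of $E$. In (a), we get $v_2(T)=D(T)\leq0$, so that $T$ is supported in codimension at least $3$, and the claim follows. For a sheaf $T'$ supported in codimension at least $2$, we have $\Hom(T',E)\cong\Ext^1(T',E^{-1})\cong\Hom(T',T)$. This proves (b).
\end{proof}

\subsection{Boundedness of Destabilising Subobjects}

The next lemma is where the strict inequality $w>b^2/2$ is essential. Its constants do not depend on $W$, so that we can apply it to all the hypersurfaces $Y$ at once.

\begin{lemma}\label{lemma-subbounded}
Let $E$ be as in \eqref{eqn-pres}, with $I(E)>0$ and with $E^{-1},E^0$ both $c$-bounded. Let $A\subseteq E$ satisfy $D(A)\geq0$, and let $G$ be the sheaf attached to $A$ by Lemma \ref{lemma-factor}. Then $G$ is $c'$-bounded and $|v_i(A)|\leq c'$ for $i=0,1,2$, where $c'$ depends only on $c,b,w$ and $v(E)$. The same $c'$ works for all $w$ in a compact subset of $(b^2/2,\infty)$.
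\end{lemma}

\begin{proof}
In this proof, $O(1)$ depends only on the data listed. Let $r_i$ and $\mu_i$ be the ranks and slopes of the HN factors of $G$. As $G$ is an extension of a subsheaf of $E^0$ by $H^{-1}(Q)\in\FF_b$, we have $\mu_i\leq\max(b,c)$. Any torsion-free quotient $G''$ of $G$ is an extension of a quotient of $H^0(A)\in\TT_b$ by a torsion-free quotient of $E^{-1}$. Hence $\mu_i\geq\min(b,-c)$, and also
\[
 I(G'')\geq-c(c+|b|).
\]
Take $G''$ to be the quotient formed by the HN factors with $\mu_i\leq b$. Since $I(G)=I(E^{-1})+I(A)\leq I(E^{-1})+I(E)$, we obtain
\[
 \sum r_i|\mu_i-b|=I(G)-2I(G'')=O(1).
\]
Now write $\nu:=\nu_{b,w}(E)$. By (A),
\begin{align*}
 D(G)&\leq\sum r_i\bigl(\mu_i^2/2-w-\nu(\mu_i-b)\bigr)\\
 &=-(w-b^2/2)\rank G+\sum r_i(\mu_i-b)\Bigl(\frac{\mu_i+b}{2}-\nu\Bigr)\\
 &\leq-(w-b^2/2)\rank G+O(1).
\end{align*}
On the other hand, $D(G)=D(E^{-1})+D(A)\geq-O(1)$. So both $\rank G$ and $D(G)$ are $O(1)$. Therefore $v(G)$ is bounded, and so is $v(A)=v(G)-v(E^{-1})$.
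\end{proof}

\subsection{Restriction Preserves the Heart}

Fix $E\in\Coh^b(X)$ and a presentation \eqref{eqn-pres}. Since its terms are torsion-free, $E|_Y=[E^{-1}|_Y\to E^0|_Y]$.

\begin{lemma}\label{lemma-heart}
There is an integer $c$ such that the following hold for all large $Y$.
\begin{itemize}
\item[(a)] $E^{-1}|_Y$ and $E^0|_Y$ are torsion-free and $c$-bounded, and $E|_Y\in\Coh^b(Y)$.
\item[(b)] If $E^{-1}$ is locally free outside codimension $3$, then so is $E^{-1}|_Y$.
\item[(c)] If $E$ has no nonzero subobject with $v=0$, then neither does $E|_Y$.
\end{itemize}
If $E$ ranges over a bounded family of 2-term complexes of vector bundles, then we can take $\Sigma$ empty and $c,m_0,c_0$ independent of $E$.
\end{lemma}

\begin{proof}
Let $\Sigma$ contain one closed point of each associated subvariety of the sheaves $\EExt^p(E^{-1},\OO_X)$ with $p\geq1$. If $Y$ misses $\Sigma$, then
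\[
 \EExt^p_Y(E^{-1}|_Y,\OO_Y)\cong\EExt^p(E^{-1},\OO_X)|_Y\quad\text{for all }p,
\]
and the codimensions of the supports do not drop under restriction. Hence $E^{-1}|_Y$ is torsion-free (see \cite[Section 1.1]{HL}), and (b) holds. By Lemma \ref{lemma-sing}(b) and local duality, the hypothesis of (c) says that $\EExt^p(E^{-1},\OO_X)$ is supported in codimension at least $p+2$ for all $p\geq2$. So (c) holds as well.

Next, refine the HN filtrations of $E^{-1}$, $E^0$, $H^{-1}(E)$ and $H^0(E)/\text{torsion}$ to filtrations with $\mu$-stable torsion-free factors $M$. Take $m_0$ so large that (D) applies to each $M^\dd$. Consider the irreducible components of the loci where the $M$ are not locally free, and the associated subvarieties of $H^0(E)$. If $c_0$ is at least the degree of each of these, then $Y$ contains none that has positive dimension.

The four filtrations restrict to filtrations on $Y$. Outside codimension $2$, each factor $M|_Y$ agrees with the $\mu$-stable sheaf $M^\dd|_Y$, which has slope $\mu(M)$. So $E^{-1}|_Y$ and $E^0|_Y$ are $c$-bounded for some $c$ independent of $Y$, and $H^0(E|_Y)=H^0(E)|_Y$ lies in $\TT_b$. In the exact sequence
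\[
 0\to H^{-1}(E)|_Y\to H^{-1}(E|_Y)\to\mathscr{T}or_1(H^0(E),\OO_Y)\to0,
\]
the last term has finite support. The middle term is a subsheaf of $E^{-1}|_Y$, hence torsion-free, and so it lies in $\FF_b$. This proves (a).

If $E^{-1}$ is locally free, then $\Sigma$ is empty. If $E$ varies in a bounded family, then so do the filtrations above, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. This gives the last statement.
\end{proof}

\section{Restriction of Tilt-Semistable Objects}

We keep the notation of Theorem \ref{theorem-main}. Since $v(E|_Y)=v(E)$, the function $D$ is the same on $X$ and on $Y$.

\begin{pro}[Restriction preserves stability]\label{pro-stable}
If $E$ is $\nu_{b,w}$-stable, then so is $E|_Y$ for all large $Y$.
\end{pro}

\begin{proof}
Fix a presentation \eqref{eqn-pres}. By Lemmas \ref{lemma-sing} and \ref{lemma-heart}, we may assume that $E|_Y\in\Coh^b(Y)$, that its two terms are $c$-bounded, and that $E^{-1}|_Y$ is locally free outside codimension $3$. Let $c'$ be given by Lemma \ref{lemma-subbounded}. Let $\BB$ be the family attached to $c'$ by Proposition \ref{pro-lift}, together with $0$, $(E^{-1})^\dd$ and $E^0$. Let $a$ be attached to $\BB$ by Lemma \ref{lemma-bounded}. None of these depends on $Y$.

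The numbers $D(F)-D(E^{-1})$, for $F\in\BB$, form a finite set. We take $m_0>a$ so large that
\begin{equation}\label{eqn-gap}
 D(F)-D(E^{-1})\notin[-a/m_0,0)\quad\text{for all }F\in\BB,
\end{equation}
and we enlarge $m_0,c_0$ so that Proposition \ref{pro-lift} applies.

Consider an exact sequence $0\to A\to E|_Y\to Q\to0$ in $\Coh^b(Y)$ with $D(A)\geq0$. We need to show that $v(A)=0$ or $v(Q)=0$. Let
\[
 E^{-1}|_Y\overset{\alpha}{\to}G\overset{\beta}{\to}E^0|_Y
\]
be the factorisation given by Lemma \ref{lemma-factor}. Then $G$ is $c'$-bounded, and hence so is $G^\dd$. Therefore $G^\dd\cong F_Y$ for some $F\in\BB$. By Lemma \ref{lemma-bounded}(a), the morphisms $\alpha^\dd$ and $\beta^\dd$ lift to $X$, and the composition of the lifts is $\partial^\dd$. So we have a factorisation of $\partial$ on $X$,
\[
 E^{-1}\overset{\tilde\alpha}{\to}F\overset{\tilde\beta}{\to}E^0,
\]
whose restriction to $Y$ agrees with the given one outside codimension $2$.

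Let us check that it defines a subobject of $E$. If $T$ is a nonzero torsion-free quotient of $\cokernel\tilde\alpha$, then $T|_Y$ is a quotient of $H^0(A)\in\TT_b$ outside codimension $2$. Hence
\[
 \mu(T)=\mu(T|_Y)\geq\mu(T|_Y/\text{torsion})>b,
\]
and so $\cokernel\tilde\alpha\in\TT_b$. If $K$ is a nonzero saturated subsheaf of $\ker\tilde\beta$, then $F/K$ is torsion-free, so that $K|_Y\to F|_Y$ is injective. Outside codimension $2$, this makes $K|_Y$ a subsheaf of $H^{-1}(Q)\in\FF_b$. Hence $\mu(K)\leq b$, and so $\ker\tilde\beta\in\FF_b$. By Lemma \ref{lemma-factor}, $\tilde A:=[E^{-1}\to F]$ is a subobject of $E$ in $\Coh^b(X)$.

By Lemma \ref{lemma-bounded}(c), $A$ and $\tilde A$ have the same $v_0$ and $v_1$, and
\[
 v_2(G)\leq v_2(G^\dd)\leq v_2(F)+a/m .
\]
Thus $D(\tilde A)\geq D(A)-a/m\geq-a/m_0$, and \eqref{eqn-gap} forces $D(\tilde A)\geq0$. As $E$ is stable, either $v(\tilde A)=0$ or $v(E/\tilde A)=0$.

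In the first case, $v_0(A)=v_1(A)=0$, so $A$ is a sheaf supported in codimension at least $2$. Then $E^{-1}|_Y\subseteq G\subseteq(E^{-1}|_Y)^\dd$ and $A=G/(E^{-1}|_Y)$. Since $E^{-1}|_Y$ is locally free outside codimension $3$, we get $v(A)=0$.

In the second case, $Q$ is a sheaf supported in codimension at least $2$. Then $0\leq v_2(Q)=D(Q)=-D(A)\leq0$, and we get $v(Q)=0$.
\end{proof}

\begin{pro}[Restriction preserves semistability]\label{pro-semistable}
If $E$ is $\nu_{b,w}$-semistable, then so is $E|_Y$ for all large $Y$.
\end{pro}

\begin{proof}
Consider filtrations $0=E_0\subset\cdots\subset E_l=E$ with $D(E_i)=0$ and $v(E_i/E_{i-1})\neq0$ for all $i$. By \eqref{eqn-infinite}, each factor has $I>0$, so the vectors $v(E_i)$ are distinct. They lie in a lattice, and they are bounded by Lemma \ref{lemma-subbounded} applied on $X$. Hence there is such a filtration of maximal length. Its factors are semistable with the same tilt slope as $E$, and they are stable by maximality.

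For all large $Y$, Proposition \ref{pro-stable} applies to each factor. Then $E|_Y$ is an iterated extension of stable objects of the same tilt slope, and so it is semistable.
\end{proof}

We can now assemble the proof of the main theorem. If $E$ is not semistable (resp.\ not stable), choose a short exact sequence in $\Coh^b(X)$ that shows this. By Lemma \ref{lemma-heart}, for all large $Y$ it restricts to a short exact sequence in $\Coh^b(Y)$, whose terms have the same vectors $v$. So $E|_Y$ is not semistable (resp.\ not stable). Together with Propositions \ref{pro-stable} and \ref{pro-semistable}, this proves part (1).

For part (2), let $J$ be the compact interval, and write $D_w$ for $D$. For each $A$, the number $D_w(A)$ is an affine function of $w$. Hence the sets $J_X,J_Y\subseteq J$ on which $E$ and $E|_Y$ are semistable are closed intervals, possibly empty. By Lemma \ref{lemma-subbounded}, only finitely many vectors $v(A)$ come from subobjects $A\subseteq E$ with $D_w(A)\geq0$ for some $w\in J$. Choose one subobject for each such vector. For all large $Y$, these restrict to subobjects of $E|_Y$, and so $J_Y\subseteq J_X$.

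If $J_X$ is empty, we are done. Otherwise, apply part (1) at the endpoints and at the midpoint of $J_X$. The endpoints give $J_Y=J_X$. An affine function that is nonpositive on $J_X$ and vanishes at an interior point is identically zero. So for both $E$ and $E|_Y$, stability at any interior point of $J_X$ is equivalent to stability at the midpoint. This proves part (2).

For part (3), the data in Lemma \ref{lemma-heart} can be chosen uniformly, with $\Sigma$ empty. Only finitely many vectors $v(E)$ and $v(E^{-1})$ occur, and the family $\BB$ in the proof of Proposition \ref{pro-stable} stays bounded when we add all the terms $E^{-1},E^0$ to it. So that proof gives the same $m_0,c_0$ for every $E$.

Finally, for two members $E,E'$ of the family, $R\HHom(E,E')$ is a complex in degrees $-1,0,1$ whose terms $V$ lie in a bounded family of vector bundles. For $m\gg0$ we have $H^p(V(-m))=0$ for $p\leq2$, and hence $\Ext^i(E,E'(-m))=0$ for $i\leq1$. Therefore $\Hom(E,E')\to\Hom(E|_Y,E'|_Y)$ is an isomorphism, and all parts of Theorem \ref{theorem-main} are proved.

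\end{document}
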